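\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bfm}{\mathbf m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Convergents and linear recurrences]{Common divisors of convergents to algebraic numbers and linear recurrences}
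\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_k/q_k$ be the convergents to a real algebraic number $\xi$ of degree $d\ge3$, and let $(u_n)$ be a non-degenerate linear recurrence sequence of integers of exponential growth. Bugeaud and Nguyen proved that $q_k=u_n$ has only finitely many solutions. We prove that, with finitely many exceptions when $u_n\ne0$, we have $\gcd(q_k,u_n)<H^{\eps}$ and $|q_k-u_n|>H^{1-\eps}$, where $H=\max\{q_k,|u_n|\}$. We extend their lower bound for $|q\xi-p|$ from the case $q=u_n$ to any polynomial relation between $p$ and $q$ with linear recurrences as coefficients. We show that its exponent $1/(d-1)$ is optimal for every $\xi$, and we compute the exact exponent of each sequence. Under Vojta's conjecture we also treat polynomial sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real algebraic number of degree $d\ge2$ with convergents $p_k/q_k$, and write $\|x\|=\min_{p\in\Z}|x-p|$. Consider a linear recurrence sequence of integers
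$$
u_n=\sum_{\alpha}P_\alpha(n)\alpha^n,\qquad n\ge1,
$$
where the roots $\alpha$ and the polynomials $P_\alpha$ are non-zero. It is non-degenerate if no quotient of two distinct roots is a root of unity. We call it \emph{admissible} if moreover it is not of the form $(\pm1)^nP(n)$ with $P$ a polynomial.

Building on \cite{CZ04,KMN}, Bugeaud and Nguyen \cite[Theorem 1.2]{BN} proved that, for every admissible sequence and every $\eps>0$,
\begin{equation}\label{eq:BN}
\|u_n\xi\|\ge|u_n|^{-1/(d-1)-\eps}\quad\text{for all large $n$.}
\end{equation}
It follows that $q_k=u_n$ has only finitely many solutions when $d\ge3$. This leads to the following questions.
\begin{itemize}
\item[A.] Can $q_k$ and $u_n$ have a large common divisor, or be close to each other?
\item[B.] Does \eqref{eq:BN} extend to approximations $p/q$ that are tied to linear recurrences by a more general equation than $q=u_n$?
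\item[C.] Is the exponent $1/(d-1)$ best possible?
\item[D.] What happens for polynomial sequences?
\end{itemize}
We answer Questions A, B and C. Our answer to Question D is conditional.

Let us first recall what is known about Question A. When $\xi$ is quadratic, $(q_k)$ splits into binary recurrences. Common divisors of two recurrences are controlled by the theorem of Bugeaud, Corvaja and Zannier \cite{BCZ} and its extensions by Levin \cite{Le}, Grieve and Wang \cite{GW}, and Xiao \cite{Xi}. These results need both integers to be values of polynomials at (almost) $S$-units, and no such description of $q_k$ is available for $d\ge3$. Ridout's theorem bounds the gcd when $u_n=b^n$. For a sequence as simple as $2^n+1$, \cite[Theorem 1.5]{BN} shows that a term dividing a large $q_k$ is less than $q_k^{1/2+\eps}$. We obtain the best possible exponents for all admissible sequences.

\begin{theorem}\label{th:conv}
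Assume that $d\ge3$. Let $(u_n)$ be admissible and let $\eps>0$. For all but finitely many pairs $(k,n)$ with $u_n\ne0$, we have
$$
\gcd(q_k,u_n)<\max\{q_k,|u_n|\}^{\eps}
\quad\text{and}\quad
|q_k-u_n|>\max\{q_k,|u_n|\}^{1-\eps}.
$$
\end{theorem}

This is a consequence of two inequalities that hold for all positive integers $q$. In this section, implied constants depend only on $\xi$, $\eps$ and the sequences involved. They are ineffective.

\begin{theorem}\label{th:main}
Let $(u_n)$ be admissible and let $\eps>0$. For positive integers $q$ and $n$, put $H=\max\{q,|u_n|\}$. Then
\begin{equation}\label{eq:dist}
\|q\xi\|\gg H^{-\eps}\min\Bigl\{q^{-1/(d-1)},\ \frac1{1+|q-u_n|}\Bigr\}.
\end{equation}
If $|u_n|\ge2$ and $\gcd(q,u_n)=|u_n|^{\gamma}$, then also
\begin{equation}\label{eq:gcd}
\|q\xi\|\gg H^{-\eps}\min\Bigl\{q^{-1/(d-1)},\ \frac{|u_n|^{\gamma^2}}{q}\Bigr\}.
\end{equation}
\end{theorem}

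The case $q=|u_n|$ of \eqref{eq:gcd} is \eqref{eq:BN}. For $q=t|u_n|$, the second term in \eqref{eq:gcd} is $1/t$, whose exponent is sharp by Dirichlet's theorem. Multiples of power sums have recently been studied by Nair, Kumar and Rout \cite{NKR} and by Kumar and Prasad \cite{KP}. In their inequalities the exponent of $t$ grows with the number and the degrees of the roots. See also the Thue-type inequality of Corvaja and Zannier \cite{CZ05} for quotients of power sums. The second term in \eqref{eq:dist} is sharp as well, since for all $n$ and $k$ there is $t$ with $0\le t<q_k$ and $\|(u_n+t)\xi\|\le2/q_k$.

The main step towards Theorem \ref{th:main} is our answer to Question B.

\begin{theorem}\label{th:rel}
Let $F_n(Y,Z)=\sum_{i+l\le e}u^{(i,l)}_nY^iZ^l$, where the $(u^{(i,l)}_n)_{n\ge1}$ are arbitrary linear recurrence sequences of integers, and let $\eps>0$. Let $p$, $q\ge1$ and $n\ge1$ be integers such that $F_n$ is not the zero polynomial and $F_n(p,q)=0$. Then
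$$
|q\xi-p|\gg q^{-1/(d-1)-\eps}\exp(-\eps n).
$$
\end{theorem}

The exponent does not depend on the degree of $F_n$, and no dominant root is required. Theorems \ref{th:main} and \ref{th:rel} are special cases of Theorem \ref{th:gen}, which concerns sums of boundedly many $S$-units with coefficients of small height. That theorem also shows that, for $d\ge3$ and $k$ large, a divisor of $q_k$ with at most $r$ non-zero digits in a given base is less than $q_k^{\eps}$. The bound in \cite[Theorem 1.5]{BN} is $q_k^{1-1/r+\eps}$.

Question C is settled in \cite{BN} for $d=3$ and left open for $d\ge4$. For an admissible sequence, put
$$
M=\max_\alpha|\alpha|,\qquad
\rho=\max_{\alpha,\sigma}\ \min\{1,|\alpha|,|\sigma(\alpha)|\},\qquad
\nu=-\frac{\log\rho}{\log M},
$$
where $\alpha$ runs through the roots and $\sigma$ through the elements of $\Gal(\bar\Q/\Q)$ with $\sigma(\xi)\ne\xi$.

\begin{theorem}\label{th:exact}
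Let $(u_n)$ be admissible.
\begin{itemize}
\item[(i)] There is an ultimately periodic set $\cN\subset\N$, possibly empty, such that $\|u_n\xi\|=|u_n|^{-\nu+o(1)}$ as $n\to\infty$ in $\cN$, while $\|u_n\xi\|\gg1$ for large $n\notin\cN$. After multiplying $(u_n)$ by a suitable positive integer, we can take $\cN=\N$.
\item[(ii)] We have $\nu\le1/(d-1)$. The inequality is strict unless $\xi$ is quadratic, or cubic with non-real conjugates.
\item[(iii)] For every $\xi$, the supremum of $\nu$ over all admissible sequences is $1/(d-1)$.
\end{itemize}
\end{theorem}

Thus there is no $\xi$ for which $1/(d-1)$ can be lowered in \eqref{eq:BN} for all sequences at once. For $d\ge4$, however, it can be lowered for each individual sequence.

Our method falls short in two respects. It does not give $\gamma$ in place of $\gamma^2$ in \eqref{eq:gcd}, and it does not reach polynomial sequences. Both gaps are closed by combining it with Vojta's Main Conjecture, recalled below as Conjecture \ref{conj}.

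\begin{theorem}\label{th:vojta}
Assume Conjecture \ref{conj}, and let $\eps>0$.
\begin{itemize}
\item[(i)] Inequality \eqref{eq:gcd} holds with $\gcd(q,u_n)$ in place of $|u_n|^{\gamma^2}$.
\item[(ii)] If $d\ge3$ and $P$ is a non-constant integer-valued polynomial, then $\|P(n)\xi\|\gg n^{-1-\eps}$ for all $n\ge1$ with $P(n)\ne0$.
\end{itemize}
Consequently, for $d\ge3$, a non-degenerate linear recurrence sequence of integers that contains infinitely many $q_k$ has the form $(\pm1)^n(an+b)$.
\end{theorem}

Vojta's conjecture is the subject of the very recent preprint \cite{OAI}, which we have not been able to consult. We therefore keep it as an explicit hypothesis. It is used only in Theorem \ref{th:vojta}.

Section \ref{sec:2} contains the proofs of the first three theorems. Theorems \ref{th:exact} and \ref{th:vojta} are proved in Sections \ref{sec:3} and \ref{sec:4}.

\section{Proof of Theorem \ref{th:conv}, Theorem \ref{th:main}, and Theorem \ref{th:rel}}\label{sec:2}

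The roots of a linear recurrence sequence of integers are algebraic integers. Every $\sigma\in\Gal(\bar\Q/\Q)$ permutes them, and $\sigma(P_\alpha)=P_{\sigma(\alpha)}$. For an admissible sequence we have $M>1$ by Kronecker's theorem, and
\begin{equation}\label{eq:growth}
|u_n|=M^{n+o(n)}.
\end{equation}
This well-known estimate (see \cite{Ev} and \cite[Section 2]{KMN}) also follows from Lemma \ref{lem:units} below.

We first deduce Theorem \ref{th:conv} from Theorem \ref{th:main}. Let $\eps<1$ and $q=q_k$. Then $q\|q\xi\|<1$ and $q^{1-1/(d-1)}\ge q^{1/2}$. Suppose that $H$ is large. If $\gcd(q,u_n)\ge H^\eps$, then $q\ge H^\eps$ and $\gamma\ge\eps$, so \eqref{eq:gcd} gives
$$
1\gg H^{-\eps^2/4}\min\{H^{\eps/2},H^{\eps^2}\}.
$$
If $|q-u_n|\le H^{1-\eps}$, then $q\ge H/2$, so \eqref{eq:dist} gives $1\gg H^{-\eps/4}\min\{H^{1/2},H^{\eps}\}$. In both cases $H$ is bounded, and hence so are $k$ and $n$.

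We prove Theorems \ref{th:main} and \ref{th:rel} for a larger family of integers. Let $h$ be the absolute logarithmic Weil height. Fix a number field $K$, a finitely generated subgroup $\Gamma$ of $K^*$, and an integer $r\ge1$.

\begin{definition}
For $H\ge1$ and $\delta>0$, let $\cU(H,\delta)$ be the set of $u\in\Z$ with $|u|\le H$ that are sums of at most $r$ terms $c\eta$, where $\eta\in\Gamma$, $c\in K^*$ and $h(c)\le\delta\log H$. The empty sum is allowed.
\end{definition}

\begin{theorem}\label{th:gen}
For every $\eps>0$ there exist $\delta>0$ and $H_0$ with the following property. Let $H\ge H_0$, and let $p,q$ be integers such that $1\le q\le H$ and
\begin{equation}\label{eq:good}
|q\xi-p|<H^{-\eps}q^{-1/(d-1)}.
\end{equation}
\begin{itemize}
\item[(i)] No non-zero polynomial of degree at most $r$ with coefficients in $\cU(H,\delta)$ vanishes at $(p,q)$.
\item[(ii)] If $q=tu+u'$ with $t\in\Z$ and $u,u'\in\cU(H,\delta)$, then $|t|\,|q\xi-p|\ge H^{-\eps}$.
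\item[(iii)] If $u\in\cU(H,\delta)$, $|u|\ge2$ and $\gcd(q,u)=|u|^\gamma$, then $q|q\xi-p|\ge|u|^{\gamma^2}H^{-\eps}$.
\end{itemize}
\end{theorem}

Given finitely many linear recurrence sequences of integers, choose $K$ and $\Gamma$ containing their roots, and take $r$ large. Fix $\delta,C>0$. Since $h(P_\alpha(n))\ll\log(2n)$, we have $u_n\in\cU(H,\delta)$ whenever $H$ is large, $|u_n|\le H$ and $n\le C\log H$.

For Theorem \ref{th:main}, the last condition holds by \eqref{eq:growth}. Let $p$ be the integer nearest to $q\xi$. If \eqref{eq:good} fails, there is nothing to prove. Otherwise (ii) with $u=1$ and $u'=u_n$ gives \eqref{eq:dist}, and (iii) gives \eqref{eq:gcd}. For Theorem \ref{th:rel}, take $C\ge1$ such that the coefficients of $F_n$ have modulus at most $\exp(Cn)$, and apply (i) with $H=q\exp(Cn)$ and $\eps/C$ in place of $\eps$. In both theorems, bounded values of $H$ give bounded values of $q$ and only affect the implied constant. The assertion on digits made in the introduction is (ii) with $H=q=q_k$, $u'=0$ and $\eps<1/2$.

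It remains to prove Theorem \ref{th:gen}. We argue with a sequence of counterexamples. An ultrafilter will save us from repeatedly extracting subsequences.

\subsection*{Notation}
We may assume that $K\subset\mathbb C$ is Galois over $\Q$ and contains $\xi$. Let $S$ be a finite set of places of $K$ that contains the set $S_\infty$ of archimedean places and such that $\Gamma$ consists of $S$-units. We normalize the absolute values so that the product formula holds and $h(a)=\sum_v\log^+|a|_v$.

For $v\in S_\infty$ we have $|a|_v=|\sigma_v(a)|^{w_v}$ with $\sigma_v\in\Gal(K/\Q)$ and $w_v=[K_v:\mathbb R]/[K:\Q]$. Put $\xi_v=\sigma_v^{-1}(\xi)$. Since $\xi$ is real, $\xi_v$ does not depend on the choice of $\sigma_v$. Counting automorphisms gives
\begin{equation}\label{eq:w}
\sum_{v\in S_\infty,\ \xi_v=\xi'}w_v=\frac1d\qquad\text{for each conjugate $\xi'$ of $\xi$.}
\end{equation}

Fix a non-principal ultrafilter on $\N$. The words ``almost all $j$'' and all limits in $j$ refer to it. A \emph{scale} is a sequence of positive reals $T_j$ tending to infinity. Given a scale, let $\sF$ be the set of sequences $a=(a_j)$ in $K$ with
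$$
\hat h(a):=\lim h(a_j)/T_j<\infty,
$$
two sequences being identified when they agree for almost all $j$. Then $\sF$ is a field, and $\kk=\{a:\hat h(a)=0\}$ is a subfield containing $K$. For $a\in\sF$ and $v\in S$, put
$$
\lambda_v(a)=\lim\frac{\log|a_j|_v}{T_j},\qquad
\lambda(a)=\lim\frac{\log|a_j|}{T_j}.
$$
These functions are finite on $\sF^*$, vanish on $\kk^*$, and take the value $-\infty$ at $0$. They turn products into sums, and $\lambda_v(a+b)\le\max\{\lambda_v(a),\lambda_v(b)\}$.

Finally, let $\sO$ be the $\kk$-algebra of all $a\in\sF$ with $\lim T_j^{-1}\sum_{v\notin S}\log^+|a_j|_v=0$. For non-zero $a\in\sO$ we have
\begin{equation}\label{eq:prod}
\hat h(a)=\sum_{v\in S}\max\{0,\lambda_v(a)\},\qquad\sum_{v\in S}\lambda_v(a)\ge0.
\end{equation}
The inequality comes from the product formula. It is an equality if $a\in\sO^*$.

\subsection*{Auxiliary results}
The Subspace Theorem \cite[Theorem 7.2.2]{BG} reads as follows. For $v\in S$, let $L_{v,1},\dots,L_{v,N}$ be independent linear forms in $N\ge2$ variables over $K$, and let $\eps>0$. Write $\|\by\|_v=\max_i|y_i|_v$, and let $h(\by)$ be the projective height. Then the non-zero $\by\in K^N$ with
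$$
\sum_{v\in S}\sum_{i=1}^N\log\frac{|L_{v,i}(\by)|_v}{\|\by\|_v}<-(N+\eps)h(\by)
$$
lie in finitely many proper subspaces.

Our first lemma restates this. Its second case is a form of the theorem of Ru and Vojta \cite{RV} on moving targets, and we include the proof, which is by Steinmetz's method.

\begin{lemma}\label{lem:sub}
Let $V\subset\sO$ be a finite-dimensional vector space over $K$, or over $\kk$. For $v\in S$, let $\cB_v$ be a basis of $V$ over that field. Then
$$
\Delta:=\sum_{v\in S}\sum_{f\in\cB_v}\lambda_v(f)\ge0.
$$
\end{lemma}

\begin{proof}
Fix a basis $\by=(y_1,\dots,y_N)$ of $V$, and write the elements of $\cB_v$ as linear forms $L_{v,i}(\by)$. By \eqref{eq:prod} we may assume that $N\ge2$.

Suppose that the field is $K$ and that $\Delta<-2\kappa<0$. Let $\by_j\in K^N$ be the $j$th term of $\by$. For some $C>0$ and almost all $j$, we have $h(\by_j)\le CT_j$ and
$$
h(\by_j)\le\sum_{v\in S}\log\|\by_j\|_v+\kappa T_j/N.
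$$
Hence, for almost all $j$,
$$
\sum_{v\in S}\sum_{i}\log\frac{|L_{v,i}(\by_j)|_v}{\|\by_j\|_v}<-Nh(\by_j)-\kappa T_j\le-(N+\kappa/C)h(\by_j).
$$
By the Subspace Theorem, one proper subspace of $K^N$ contains $\by_j$ for almost all $j$. This contradicts the independence of $y_1,\dots,y_N$.

Now suppose that the field is $\kk$. Let $W_b\subset\kk$ be the $K$-span of the monomials of degree at most $b$ in the coefficients of all the $L_{v,i}$. Its dimension $D_b$ is non-decreasing and grows at most polynomially, so $\liminf_{b\to\infty}D_{b+1}/D_b=1$. Consider the products $wf$, with $w$ in a $K$-basis of $W_b$ and $f\in\cB_v$. They are $K$-linearly independent elements of $\bigoplus_iW_{b+1}y_i$. Complete them to a $K$-basis of this space by $N(D_{b+1}-D_b)$ elements of the form $w'y_i$ with $w'\in\kk^*$. The first case gives
$$
D_b\Delta+N(D_{b+1}-D_b)\sum_{v\in S}\max_i|\lambda_v(y_i)|\ge0.
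$$
We divide by $D_b$ and let $b$ tend to infinity along a suitable sequence.
\end{proof}

The next lemma is the corresponding form of the theorem on sums of $S$-units \cite{Ev}.

\begin{lemma}\label{lem:units}
Let $y_1,\dots,y_N\in\sO^*$ be pairwise distinct modulo $\kk^*$. Then they are linearly independent over $\kk$, and $\lambda(y_1+\dots+y_N)=\max_i\lambda(y_i)$.
\end{lemma}

\begin{proof}
Suppose that they are dependent. After discarding some of them, we may assume that $N\ge2$ and that any $N-1$ of them form a basis of their span. Form $\cB_v$ by omitting an element with the largest $\lambda_v$. Lemma \ref{lem:sub} and \eqref{eq:prod} give $\sum_v\max_i\lambda_v(y_i)\le0$. Therefore
$$
\hat h(y_2/y_1)=\sum_{v\in S}\max\{\lambda_v(y_1),\lambda_v(y_2)\}\le0,
$$
so $y_2/y_1\in\kk$, a contradiction.

Let $v_0$ be the place given by the inclusion $K\subset\mathbb C$. Use the basis $y_1,\dots,y_N$ at every place, except that at $v_0$ we replace an element with the largest $\lambda$ by $y_1+\dots+y_N$. Lemma \ref{lem:sub} gives $\lambda(y_1+\dots+y_N)\ge\max_i\lambda(y_i)$. The reverse inequality is clear.
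\end{proof}

The group $\sO^*/\kk^*$ is torsion-free. Given finitely many units of $\sO$, choose $x_1,\dots,x_s\in\sO^*$, with $s\ge0$, representing a basis of the subgroup that they generate in this quotient. By Lemma \ref{lem:units}, the monomials $\bx^{\bfm}$ with $\bfm\in\Z^s$ are linearly independent over $\kk$. Thus the given units lie in a Laurent polynomial ring
\begin{equation}\label{eq:R}
R=\kk[x_1^{\pm1},\dots,x_s^{\pm1}]\subset\sO.
\end{equation}
In the next two propositions, $R$ is any ring of this kind.

The following proposition is the heart of the paper. It treats all algebraic relations at once. Choosing a monomial basis of least weight in a coordinate ring is a device used by Evertse and Ferretti \cite{EF} and by Levin \cite{Le}.

\begin{proposition}\label{prop:ind}
Let $p,q\in\sF$ be sequences of rational integers with $q_j\ge1$. Put $Q=\lambda(q)$ and $E=\lambda(q\xi-p)$. If $E<-Q/(d-1)$, then $p$ and $q$ are algebraically independent over $R$.
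\end{proposition}

\begin{proof}
Assume the contrary. Let $I$ be the kernel of the map $\kk[X_1,\dots,X_s,Y,Z]\to\sO$ given by evaluation at $(\bx,p,q)$. It is a non-zero prime ideal, and $I\cap\kk[\bX]=0$.

\emph{Step 1: the relation.} We distinguish two cases.
\begin{itemize}
\item Suppose that $p/q$ is algebraic over $\kk(\bx)$. Let $F$ be its minimal polynomial, written as a form in $Y,Z$ with coprime coefficients in $\kk[\bX]$. By Gauss's lemma, $F$ divides every element of $I$ that is homogeneous in $Y,Z$. Put $\cP_a=\{(i,l)\in\Z_{\ge0}^2:i+l=a\}$.
\item Otherwise $\kk(\bx,p,q)$ has transcendence degree $s+1$ over $\kk$. Then $I$ has height one, so it is generated by one polynomial $F$. Put $\cP_a=\{(i,l)\in\Z_{\ge0}^2:i+l\le a\}$.
\end{itemize}
Let $e\ge1$ be the total degree of $F$ in $Y,Z$, and let $e_t$ be its degree in $X_t$. Put $N_a=\#\cP_a$ and $\Lambda_a=\sum_{\cP_a}i=\sum_{\cP_a}l$. The pair $(N_a,\Lambda_a)$ is $\bigl(a+1,\binom{a+1}2\bigr)$ in the first case and $\bigl(\binom{a+2}2,\binom{a+2}3\bigr)$ in the second. In both cases $\Lambda_{a+1}-\Lambda_a=N_a$, and so
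\begin{equation}\label{eq:lim}
\lim_{a\to\infty}(\Lambda_{a+e}-\Lambda_a)/N_a=e.
\end{equation}

\emph{Step 2: weights.} The \emph{$v$-weight} of a polynomial is $\lambda_v$ of its value at $(\bx,p,q)$. For each $v\in S$ we choose independent linear forms $A_v,B_v$ in $Y,Z$. For $v\in S_\infty$ we take $A_v=Y-\xi_vZ$ and $B_v=Z$, whose weights are $w_vE$ and $w_vQ$. For finite $v$, put $\mu_v=\max\{\lambda_v(p),\lambda_v(q)\}\le0$. At least two of $Y$, $Z$, $Y+Z$ have weight $\mu_v$, and we take two such forms as $A_v,B_v$. With $\mu=\sum_{v\in S\setminus S_\infty}\mu_v\le0$, the weights of all the $A_v$ and $B_v$ add up to
$$
\Sigma=E+Q+2\mu.
$$

A \emph{$v$-monomial} is a monomial in $\bX,A_v,B_v$. Order the $v$-monomials by weight, breaking ties lexicographically. This total order is compatible with multiplication. Let $\mathfrak m_v$ be the largest $v$-monomial occurring in $F$, and let $\Theta$ be the sum over $v\in S$ of the $v$-weights of the $\mathfrak m_v$.

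\emph{Step 3: an upper bound for $\Theta$.} For integers $a,b\ge1$, consider the $\kk$-vector spaces
\begin{align*}
\cV'&=\langle\bX^{\bfm}Y^iZ^l:\ (i,l)\in\cP_a,\ 0\le m_t<b\text{ for all }t\rangle,\\
\cV&=\langle\bX^{\bfm}Y^iZ^l:\ (i,l)\in\cP_{a+e},\ 0\le m_t<b+e_t\text{ for all }t\rangle.
\end{align*}
They do not change if $Y,Z$ are replaced by $A_v,B_v$. Degrees add under multiplication, so Step 1 gives $\cV\cap I=F\cV'$. Hence the image $V$ of $\cV$ in $\sO$ is isomorphic to $\cV/F\cV'$.

From the $v$-monomials in $\cV$, remove the products of $\mathfrak m_v$ with the $v$-monomials in $\cV'$. The largest $v$-monomial of any non-zero element of $F\cV'$ has been removed. So the remaining monomials are independent modulo $F\cV'$. There are $\dim\cV-\dim\cV'$ of them, and therefore their values form a basis $\cB_v$ of $V$.

We apply Lemma \ref{lem:sub} to these bases. Since $\sum_v\lambda_v(\bx^{\bfm})=0$ for each $\bfm$, we get
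$$
\Lambda_{a+e}\,\Sigma\prod_{t=1}^s(b+e_t)-b^s(\Lambda_a\Sigma+N_a\Theta)\ge0.
$$
Divide by $b^sN_a$, let $b\to\infty$, and then let $a\to\infty$. By \eqref{eq:lim},
\begin{equation}\label{eq:up}
\Theta\le e(E+Q+2\mu).
\end{equation}

\emph{Step 4: a lower bound for $\Theta$.} Write $F=\sum_{\bfm}f_{\bfm}(Y,Z)\bX^{\bfm}$, and fix one $\bfm$ with $\deg f_{\bfm}=e$. Let $f\in\kk[Y,Z]$ be the homogeneous part of $f_{\bfm}$ of degree $e$. Let $k_v$ be the multiplicity of $A_v$ as a factor of $f$. Then $\bX^{\bfm}A_v^{k_v}B_v^{e-k_v}$ occurs in $F$, so its weight is at most that of $\mathfrak m_v$. Summing over $v$ gives
$$
\Theta\ge eQ-(Q-E)\sum_{v\in S_\infty}w_vk_v+e\mu.
$$
As $\xi'$ runs through the conjugates of $\xi$, the multiplicities of $Y-\xi'Z$ in $f$ add up to at most $e$. Hence $\sum_{v\in S_\infty}w_vk_v\le e/d$ by \eqref{eq:w}. Since $Q-E>0$, comparison with \eqref{eq:up} yields
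$$
E\ge E+\mu\ge-(Q-E)/d.
$$
Thus $(d-1)E\ge-Q$, contrary to the hypothesis.
\end{proof}

The next proposition allows linear forms whose coefficients lie in $R$, although their height is not small. The idea of multiplying by a large box of monomials comes from \cite{CZ02,BCZ}. Let $R_0$ be the ring of sequences of rational integers that belong to $R$.

\begin{proposition}\label{prop:tri}
Let $y_1,\dots,y_N\in\sF$ be sequences of rational integers that are linearly independent over $R$. Let $z_i=y_i+\sum_{l<i}a_{il}y_l$ with $a_{il}\in R_0[\xi]$. Then $\sum_i\lambda(z_i)\ge0$.
\end{proposition}

\begin{proof}
For $v\in S_\infty$, let $z_{v,i}$ be obtained by applying $\sigma_v^{-1}$ to each term of $z_i$. Then $\lambda_v(z_{v,i})=w_v\lambda(z_i)$. For finite $v\in S$, put $z_{v,i}=y_i$, so that $\lambda_v(z_{v,i})\le0$. It suffices to show that $\sum_{v,i}\lambda_v(z_{v,i})\ge0$.

Each $z_{v,i}-y_i$ is a linear combination of $y_1,\dots,y_{i-1}$ with coefficients in $R$. Let the integer $b_0$ bound the absolute values of all the exponents in these Laurent polynomials. For $b\ge1$, the elements $\bx^{\bfm}y_i$ with $\bfm\in[-b-b_0,b+b_0]^s$ form a basis of a $\kk$-vector space $V\subset\sO$. Replace $\bx^{\bfm}y_i$ by $\bx^{\bfm}z_{v,i}$ whenever $\bfm\in[-b,b]^s$. This change is unipotent, so it produces a basis $\cB_v$ of $V$. By Lemma \ref{lem:sub},
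$$
(2b+1)^s\sum_{v,i}\lambda_v(z_{v,i})+\bigl((2b+2b_0+1)^s-(2b+1)^s\bigr)\sum_{v,i}\lambda_v(y_i)\ge0.
$$
We divide by $(2b+1)^s$ and let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Suppose that one of the three assertions fails for some $\eps$. For every $j$, take a counterexample to it with $\delta=1/j$ and $H=H_j>j$. We use the scale $T_j=\log H_j$, and regard $p,q,u,\dots$ as sequences.

We claim that any sequence $u$ with $u_j\in\cU(H_j,1/j)$ is a sum of elements of $\sO^*$. Write $u_j=\sum_ic_{i,j}\eta_{i,j}$ as in the definition, with as few terms as possible. No non-empty subsum vanishes, and the number of terms is the same for almost all $j$. Put $T'_j=\max\{T_j,\max_ih(\eta_{i,j})\}$, and suppose that $\lim T'_j/T_j=\infty$. For the scale $(T'_j)$, the sequences $u$ and $c_i$ lie in $\kk$, all the $\eta_i$ are units, and some $\eta_{i_0}$ is not in $\kk$. Group the terms according to their classes modulo $\kk^*$. By Lemma \ref{lem:units}, the terms in the class of $\eta_{i_0}$ add up to zero, which is impossible. Hence $\lim T'_j/T_j<\infty$. For the scale $(T_j)$ we then have $\eta_i\in\sO^*$ and $c_i\in\kk^*$, which proves the claim.

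Consequently, one ring $R$ as in \eqref{eq:R} contains the coefficients of the polynomial in (i), or $u$ and $u'$ in (ii), or $u$ in (iii). We have $p,q\in\sF$, and \eqref{eq:good} gives $E\le-\eps-Q/(d-1)$. By Proposition \ref{prop:ind}, $p$ and $q$ are algebraically independent over $R$. This is already a contradiction in case (i).

In case (ii) we have $u\ne0$, because $q\notin R$. Thus $t=(q-u')/u\in\sF$, and $1,t,p$ are linearly independent over $R$. Apply Proposition \ref{prop:tri} to
$$
(y_1,y_2,y_3)=(1,t,p),\qquad(z_1,z_2,z_3)=(1,\ t,\ p-\xi ut-\xi u').
$$
It gives $\lambda(t)+E\ge0$, whereas the failure of (ii) implies $\lambda(t)+E\le-\eps$.

In case (iii), put $g_j=\gcd(q_j,u_j)=|u_j|^{\gamma_j}$, $\gamma=\lim\gamma_j\in[0,1]$ and $U=\lambda(u)$. Then $\lambda(g)=\gamma U$, and the failure of (iii) implies
\begin{equation}\label{eq:fail}
Q+E\le\gamma^2U-\eps.
\end{equation}
Let $a\ge1$ be an integer and $b=\lfloor\gamma a\rfloor$. For $0\le i\le a$, put $f_i=\max\{0,b-a+i\}$ and
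$$
y_i=g^{-b}u^{f_i}p^iq^{a-i},\qquad z_i=g^{-b}u^{f_i}(p-\xi q)^iq^{a-i}.
$$
The $y_i$ are sequences of integers, because $f_i+a-i\ge b$. They are linearly independent over $R$. Since $f_i$ is non-decreasing, the identity
$$
z_i=\sum_{l\le i}\binom il(-\xi)^{i-l}u^{f_i-f_l}y_l
$$
shows that Proposition \ref{prop:tri} applies. We obtain
$$
\frac{a(a+1)}2(Q+E)+\frac{b(b+1)}2U-(a+1)b\gamma U\ge0.
$$
Dividing by $a^2/2$ and letting $a\to\infty$, we get $Q+E\ge\gamma^2U$. This contradicts \eqref{eq:fail}.
\end{proof}

The products $u^{f_i}q^{a-i}$ and the resulting exponent $\gamma^2$ are familiar from Coppersmith's method for approximate common divisors; see \cite{HG}.

\section{Proof of Theorem \ref{th:exact}}\label{sec:3}

Choose $K$ and $S$ as in Section \ref{sec:2}, in such a way that the roots of $(u_n)$ are $S$-units of $K$. Put $G=\Gal(K/\Q)$.

\begin{proof}[Proof of (i)]
We first show that
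\begin{equation}\label{eq:low}
\liminf_{n\to\infty}n^{-1}\log\|u_n\xi\|\ge\log\rho.
\end{equation}
This bound can also be extracted from the arguments of \cite[Section 3]{BN}.

Take any sequence $n_j\to\infty$ and the scale $T_j=n_j$. Put $y_\alpha=(P_\alpha(n_j)\alpha^{n_j})_j$ and $u=\sum_\alpha y_\alpha$. The $y_\alpha$ are units of $\sO$, and $\hat h(y_\alpha/y_\beta)=h(\alpha/\beta)>0$ for $\alpha\ne\beta$. So Lemma \ref{lem:units} applies to them. Let $p$ be the sequence of integers nearest to $u_{n_j}\xi$, and let $E=\lambda(u\xi-p)$. We must prove that $E\ge\log\rho$. Since $\rho\le1$, we may assume that $E<0$.

Suppose that $p$ and the $y_\alpha$ are linearly independent over $K$. Use them as a basis at the finite places of $S$, and replace $p$ by $p-\xi_vu$ at each $v\in S_\infty$. Lemma \ref{lem:sub} then gives $E\ge0$, a contradiction. Hence $p=\sum_\alpha b_\alpha y_\alpha$ with $b_\alpha\in K$. Applying $\sigma\in G$ termwise and comparing coefficients, we find that $b_{\sigma(\alpha)}=\sigma(b_\alpha)$.

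Let $(\alpha,\sigma)$ attain the maximum defining $\rho$. As $\sigma(\xi)\ne\xi$, the numbers $b_\alpha$ and $b_{\sigma(\alpha)}$ are not both equal to $\xi$. Thus $b_\beta\ne\xi$ for some root $\beta$ with $|\beta|\ge\rho$. Apply Lemma \ref{lem:units} to the non-zero terms of $u\xi-p=\sum_\alpha(\xi-b_\alpha)y_\alpha$. It gives $E\ge\log|\beta|\ge\log\rho$, and \eqref{eq:low} follows.

If $\rho=1$, then (i) holds with $\cN=\N$. Assume that $\rho<1$. By the definition of $\rho$, for every root $\alpha$ and every $\sigma\in G$,
\begin{equation}\label{eq:fix}
|\alpha|>\rho\ \text{ and }\ |\sigma(\alpha)|>\rho\quad\Longrightarrow\quad\sigma(\xi)=\xi.
\end{equation}
Each root $\beta$ is a non-zero algebraic integer, so there is $\tau\in G$ with $|\tau(\beta)|>\rho$. Define $b_\beta=\tau^{-1}(\xi)$. If $\tau'$ is another choice, then $\tau'\tau^{-1}$ fixes $\xi$ by \eqref{eq:fix}, so $b_\beta$ is well defined. It follows that $b_{\sigma(\beta)}=\sigma(b_\beta)$ for $\sigma\in G$, and that $b_\beta=\xi$ if $|\beta|>\rho$. Therefore
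$$
u^*_n=\sum_\beta b_\beta P_\beta(n)\beta^n
$$
is rational and satisfies $|u_n\xi-u^*_n|\le\rho^{n+o(n)}$.

There is an integer $D\ge1$ such that $Du^*_n\in\Z$ for all $n$. The sequence $(Du^*_n)$ satisfies a monic recurrence over $\Z$, so it is ultimately periodic modulo $D$. Thus $\cN=\{n:u^*_n\in\Z\}$ is ultimately periodic. For large $n\notin\cN$ we have $\|u_n\xi\|\ge1/(2D)$. For $n\in\cN$, \eqref{eq:low} and \eqref{eq:growth} give $\|u_n\xi\|=\rho^{n+o(n)}=|u_n|^{-\nu+o(1)}$. For the sequence $(Du_n)$ we get $\cN=\N$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $\rho<1$. Let $\alpha$ be a root of modulus $M$, and let $m=[K:\Q(\xi)]$. Let $\eta_1$ be the norm of $\alpha$ from $K$ to $\Q(\xi)$, and let $\eta_2,\dots,\eta_d$ be its images under the other embeddings of $\Q(\xi)$. Then $|\eta_1|\le M^m$, and \eqref{eq:fix} gives $|\eta_i|\le\rho^m$ for $i\ge2$. As $\eta_1\cdots\eta_d$ is a non-zero integer, we get $M\rho^{d-1}\ge1$, that is, $\nu\le1/(d-1)$.

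In case of equality, $|\eta_1|>1$ and $|\eta_i|=\rho^m<1$ for all $i\ge2$. Then $\eta_1$ generates $\Q(\xi)$, and the $\eta_i$ are distinct. We conclude with an argument of Smyth \cite{Sm}. Suppose that $\eta_i\ne\bar\eta_2$ for some $i\ge3$. Apply an automorphism sending $\eta_2$ to $\eta_1$ to the equation $\eta_2\bar\eta_2=\eta_i\bar\eta_i$. The left side acquires modulus at least $|\eta_1|\rho^m$, while the right side keeps modulus $\rho^{2m}$. This is absurd. Hence $d=2$, or $d=3$ and $\eta_3=\bar\eta_2$.
\end{proof}

\begin{proof}[Proof of (iii)]
We use units with balanced conjugates, as in \cite{Pe}. Let $L$ be large. By Dirichlet's unit theorem, $\Q(\xi)$ contains a unit $\alpha_1$ whose images $\alpha_1,\dots,\alpha_d$ under the embeddings satisfy
$$
\log|\alpha_1|=(d-1)L+O(1),\qquad\log|\alpha_i|=-L+O(1)\quad(2\le i\le d).
$$
For each $n\ge1$, exactly one of the $\alpha_i^n$ lies outside the unit circle. So $\alpha_1^n$ generates $\Q(\xi)$, and the $\alpha_i^n$ are distinct. Hence $u_n=\alpha_1^n+\dots+\alpha_d^n$ is admissible. An automorphism that moves $\xi$ also moves $\alpha_1$, so $\rho\le\max_{i\ge2}|\alpha_i|$. Therefore $\nu\ge1/(d-1)-O(1/L)$.
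\end{proof}

\section{Proof of Theorem \ref{th:vojta}}\label{sec:4}

For a divisor or a closed subscheme $B$ of a projective variety, let $m_S(B)$ and $N_S(B)$ be the sums of its local height functions over the places in $S$ and outside $S$, respectively. We write $\cK_W$ for a canonical divisor of $W$.

\begin{conjecture}[{Vojta \cite[Conjecture 3.4.3]{Vo}}]\label{conj}
Let $W$ be a smooth projective variety over a number field $K$. Let $D$ be a reduced divisor with simple normal crossings, $A$ an ample divisor, $S$ a finite set of places, and $\eps>0$. Then
$$
m_S(D)+h_{\cK_W}\le\eps h_A+O(1)
$$
on $W(K)$, outside a proper Zariski closed subset.
\end{conjecture}

We need it only for rational varieties. We follow Silverman's idea \cite{Si} of applying it to a blow-up in order to bound a gcd. The conjecture says nothing about the exceptional subset, and for admissible sequences this is where Proposition \ref{prop:ind} enters.

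\begin{lemma}\label{lem:blow}
Assume Conjecture \ref{conj} and keep its notation. Let $D'$ be a smooth divisor on $W$, and let $B$ be a closed subscheme of $D'$ of codimension at least $2$ in $W$. Then, outside a proper Zariski closed subset,
$$
m_S(D)+N_S(B)+h_{\cK_W}\le\eps h_A+O(1).
$$
\end{lemma}

\begin{proof}
Let $\pi:\widetilde W\to W$ be a log resolution, so that $\widetilde B=\pi^{-1}(B)$ is a divisor and $\widetilde D=(\pi^*D)_{\rm red}$ has simple normal crossings. Let $J=\cK_{\widetilde W}-\pi^*\cK_W\ge0$ be the Jacobian divisor. Logarithmic forms pull back to logarithmic forms. Hence
\begin{equation}\label{eq:lc}
1+\ord_CJ\ge\ord_C\pi^*\Delta
\end{equation}
for every prime divisor $C$ of $\widetilde W$ and every reduced normal crossings divisor $\Delta$ defined near the generic point of $\pi(C)$. Taking $\Delta=D$, we get $\widetilde D+J\ge\pi^*D$.

Now let $C$ be a component of $\widetilde B$. Then $\pi(C)$ lies in $D'$ and has codimension at least $2$. Near its generic point, it therefore lies in a smooth divisor $D''$ transversal to $D'$. With $\Delta=D'+D''$, \eqref{eq:lc} gives $\ord_CJ\ge\ord_C\pi^*D'\ge\ord_C\widetilde B$. Thus $J\ge\widetilde B$.

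Outside a proper closed subset, it follows that
\begin{align*}
m_S(D)+N_S(B)+h_{\cK_W}&\le m_S(\widetilde D)+m_S(J)+N_S(J)+h_{\pi^*\cK_W}+O(1)\\
&=m_S(\widetilde D)+h_{\cK_{\widetilde W}}+O(1).
\end{align*}
We now apply Conjecture \ref{conj} to $(\widetilde W,\widetilde D)$. Since $\pi^*A$ is big, an ample height on $\widetilde W$ is at most a constant multiple of $h_A$, up to $O(1)$, outside a proper closed subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vojta}]
Let $(u_n)$ be the admissible sequence in (i), or $u_n=P(n)$ in (ii). In case (i) we may restrict $n$ to a residue class modulo the order of the torsion subgroup of the group generated by the roots. Then
$$
u_n=\Phi(n,\beta_1^n,\dots,\beta_s^n),\qquad 0\ne\Phi\in K[X_0,X_1^{\pm1},\dots,X_s^{\pm1}],
$$
with $\beta_1,\dots,\beta_s$ multiplicatively independent. In case (ii) this holds with $s=0$. Take $K$ and $S$ as in Section \ref{sec:2}, with the $\beta_i$ being $S$-units and the coefficients of $\Phi$ being $S$-integers.

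Let $W=(\mathbb P^1)^{s+2}$, with coordinates $(z,X_0,\dots,X_s)$. Let $D$ be the sum of the following divisors: $z=\xi'$ for each conjugate $\xi'$ of $\xi$; $z=\infty$; $X_0=\infty$; and $X_i=0$, $X_i=\infty$ for $1\le i\le s$. Let $D'$ be the divisor $z=\infty$. Let $B$ be its intersection with the closure of the hypersurface $\Phi=0$ of $\mathbb P^1\times\mathbb A^1\times\mathbb G_m^s$, taken with its multiplicities.

Let $q,n\ge1$ with $|u_n|\ge2$, and put $H=\max\{q,|u_n|\}$. Let $p$ be the integer nearest to $q\xi$, and write $p/q=p'/q'$ in lowest terms. The point
\begin{equation}\label{eq:pt}
(p'/q',\,n,\,\beta_1^n,\dots,\beta_s^n)\in W(K)
\end{equation}
has height $O(\log H)$. At this point, up to $O(1)$, the left side of the inequality in Lemma \ref{lem:blow} is made up as follows.
\begin{itemize}
\item The coordinates $X_1,\dots,X_s$ contribute $0$ to $m_S(D)+h_{\cK_W}$, and $X_0$ contributes $-\log n$.
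\item The coordinate $z$ contributes $-2\log q'$ to $h_{\cK_W}$.
\item The divisors $z=\xi'$ contribute at least $-\log|\xi-p'/q'|$.
\item We have $m_S(D')+N_S(B)\ge\log\gcd(q',u_n)$. Indeed, a finite place $v\in S$ contributes $-\log|q'|_v$, and a place $v\notin S$ contributes $-\log\max\{|q'|_v,|u_n|_v\}$.
\end{itemize}
Note also that $\gcd(q',u_n)/q'\ge\gcd(q,u_n)/q$. So for every $\eps'>0$ there is a proper closed subset $W'\subset W$ such that
\begin{equation}\label{eq:V}
\|q\xi\|\ge|q'\xi-p'|\gg H^{-\eps'}\,\frac{\gcd(q,u_n)}{nq}
\end{equation}
whenever the point \eqref{eq:pt} is not in $W'$.

Suppose that (i) fails. Then there is a sequence of pairs $(q,n)$, indexed by $j$, with
$$
\|q\xi\|<j^{-1}H^{-\eps}\min\{q^{-1/(d-1)},\ \gcd(q,u_n)/q\}.
$$
By Roth's theorem, $n\to\infty$ along it. For the scale $\log H$ we have $n\in\kk$ and $\beta_i^n\in\sO^*$, by \eqref{eq:growth}. Proposition \ref{prop:ind} shows that $p/q$ is transcendental over $K(n,\beta_1^n,\dots,\beta_s^n)$. Moreover, $n,\beta_1^n,\dots,\beta_s^n$ are algebraically independent over $K$, since a non-zero non-degenerate recurrence has only finitely many zeros. Hence the point \eqref{eq:pt} avoids $W'$ for almost all $j$. As $n\ll\log H$, inequality \eqref{eq:V} with $\eps'=\eps/2$ gives a contradiction.

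For (ii), take $q=|P(n)|$. By \eqref{eq:V}, it suffices to show that a geometrically irreducible curve in $(\mathbb P^1)^2$ contains only finitely many of the points $(p/q,n)$. A curve containing infinitely many of them is defined over $\Q$. On its normalization, these points accumulate at a pole of $X_0$ where $z$ takes the value $\xi$. By Galois conjugation, $X_0$ has at least $d\ge3$ distinct poles. By Siegel's theorem, such a function takes integer values at only finitely many rational points. This contradiction proves (ii).

Finally, let $\deg P\ge2$. Then (ii) is incompatible with $\|P(n)\xi\|<1/|P(n)|$ for large $n$. Together with Theorem \ref{th:conv}, this gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003), 79--84.

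\bibitem{BN} Y. Bugeaud and K. D. Nguyen, \emph{Some arithmetical properties of convergents to algebraic numbers}, Pacific J. Math. 326 (2023), 17--36. Numbering refers to the 2022 preprint, arXiv:2209.07485.

\bibitem{CZ02} P. Corvaja and U. Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. 149 (2002), 431--451.

\bibitem{CZ04} P. Corvaja and U. Zannier, \emph{On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mend\`es France}, Acta Math. 193 (2004), 175--191.

\bibitem{CZ05} P. Corvaja and U. Zannier, \emph{On the length of the continued fraction for values of quotients of power sums}, J. Th\'eor. Nombres Bordeaux 17 (2005), 737--748.

\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem{EF} J.-H. Evertse and R. G. Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. 2002, no. 25, 1295--1330.

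\bibitem{GW} N. Grieve and J. T.-Y. Wang, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. 373 (2020), 8095--8126.

\bibitem{HG} N. Howgrave-Graham, \emph{Approximate integer common divisors}, in: Cryptography and Lattices, Lecture Notes in Comput. Sci. 2146, Springer, 2001, 51--66.

\bibitem{KMN} A. Kulkarni, N. M. Mavraki and K. D. Nguyen, \emph{Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja--Zannier}, Trans. Amer. Math. Soc. 371 (2019), 3787--3804.

\bibitem{KP} V. Kumar and G. Prasad, \emph{On the rational approximation to linear combinations of powers}, arXiv:2512.11337.

\bibitem{Le} A. Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. 215 (2019), 493--533.

\bibitem{NKR} P. S. Nair, V. Kumar and S. S. Rout, \emph{Algebraic approximations to linear combinations of $S$-units}, arXiv:2506.02898.

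\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026, as cited in arXiv:2612.27652.

\bibitem{Pe} L. G. Peck, \emph{Simultaneous rational approximations to algebraic numbers}, Bull. Amer. Math. Soc. 67 (1961), 197--201.

\bibitem{RV} M. Ru and P. Vojta, \emph{Schmidt's subspace theorem with moving targets}, Invent. Math. 127 (1997), 51--65.

\bibitem{Si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005), 333--350.

\bibitem{Sm} C. J. Smyth, \emph{The conjugates of algebraic integers}, Amer. Math. Monthly 82 (1975), 86.

\bibitem{Vo} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{Xi} Z. Xiao, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, Math. Z. 306 (2024), no. 4.

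\end{thebibliography}

\end{document}
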